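\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\z}{\zeta}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\bar{\QQ}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Primitive Divisors for Almost All Wandering Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

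\begin{abstract}
Let $\f(z)\in\Qbar(z)$ have degree $d\ge2$, and suppose that some critical
point of $\f$ is periodic or has infinite orbit. This holds for all
polynomials and for all maps that are not postcritically finite. Ingram and
Silverman proved a primitive divisor theorem for $\f^n(\alpha)-\g$ with $\g$
periodic, and they conjectured one for $\f^n(\g)-\g$ with $\g$ wandering. We
prove unconditionally that the conjecture holds for almost all algebraic $\g$,
in the sense that the proportion of points satisfying it tends to $1$ along a
tower of number fields with union $\Qbar$. For a polynomial not conjugate to
$z^2-z$, the Zsigmondy set is almost always empty. The proof is based on
Hilbert's reciprocity law.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a number field, let $\f(z)\in K(z)$ have degree $d\ge2$, and let
$\alpha,\g\in K$. We assume that $\alpha$ is \emph{wandering}, which means that
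its orbit is infinite. For $n\ge1$, let $\gA_n$ be the numerator of the
fractional ideal $\bigl(\f^n(\alpha)-\g\bigr)$. We put $\gA_n=(1)$ if
$\f^n(\alpha)=\infty$, and we discard the term with $\f^n(\alpha)=\g$ if there
is one. A \emph{primitive divisor} of $\gA_n$ is a prime that divides $\gA_n$
and no earlier term, and the \emph{Zsigmondy set} is
\[
  \Zcal(\f,\alpha,\g)=\{n\ge1:\text{$\gA_n$ has no primitive divisor}\}.
\]
It does not change when $K$ is enlarged. The name comes from Zsigmondy's
theorem \cite{Zs} on the sequences $a^n-b^n$.

The main theorem of Ingram and Silverman \cite{IS} says that
$\Zcal(\f,\alpha,\g)$ is finite if $\g$ is periodic (preperiodic, in the
published version) and $\f$ is not of polynomial type at $\g$. Faber and
Granville \cite{FG} found a second proof that can be made effective. A number
field contains only finitely many preperiodic points, so these results leave
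out almost every $\g$. Ingram and Silverman conjectured that
$\Zcal(\f,\g,\g)$ is finite for every wandering point $\g$.

We prove this conjecture for almost all algebraic points. The \emph{lower
density} of a subset $\Gcal$ of $\PP^1(L)$, where $L$ is a number field, is
\[
  \liminf_{X\to\infty}
  \frac{\#\{\g\in\Gcal:H(\g)\le X\}}{\#\{\g\in\PP^1(L):H(\g)\le X\}},
\]
with $H$ the usual Weil height. Our one assumption on the map is that
\begin{equation}
  \label{eqn:hyp}
  \text{some critical point of $\f$ is periodic or wandering.}\tag{$*$}
\end{equation}
Every polynomial satisfies \eqref{eqn:hyp}, and so does every rational function
that is not postcritically finite. The following is a consequence of our main
result, Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:intro}
Let $\f(z)\in K(z)$ have degree $d\ge2$ and satisfy \eqref{eqn:hyp}. There are
number fields $K\subset L_1\subset L_2\subset\cdots$ with union $\Qbar$, and
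sets $\Gcal_k\subset L_k$ of wandering points whose lower densities tend to
$1$, with the following properties.
\begin{enumerate}
\item[\textup{(a)}]
If $\g\in\Gcal_k$, then $\Zcal(\f,\g,\g)$ is finite. More generally,
$\Zcal(\f,\alpha,\g)$ is finite for every $\alpha\in\Qbar$ whose orbit meets
the orbit of $\g$.
\item[\textup{(b)}]
If $\f$ is a polynomial that is not conjugate to $z^2-z$, then
$\Zcal(\f,\g,\g)=\emptyset$ for every $\g\in\Gcal_k$.
\end{enumerate}
\end{theorem}

The map $\f(z)=z^2-z$ has to be excluded from (b), because
$\f(z)-z=z(z-2)$ and $\f^2(z)-z=z^3(z-2)$.

\begin{remark}
Gratton, Nguyen and Tucker \cite{GNT} showed that the $abc$ conjecture implies
the finiteness of $\Zcal(\f,\alpha,\g)$ for all wandering $\g$. For maps that
do not come from algebraic groups, the unconditional results on wandering $\g$
that we know of in the literature tie $\g$ to the ramification of $\f$, so that
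the sequence has rigid divisibility. See Doerksen and Haensch \cite{DH},
Krieger \cite{Kr}, and Gao and Ji \cite{GJ}. Theorem~\ref{thm:intro} uses no
unproved hypothesis and no rigid divisibility. It does not settle the
conjecture for every point, and the fields $L_k$ depend on $\f$.
\end{remark}

The obstacle in the wandering case, pointed out in \cite{IS}, is that an old
prime may return to an enormous power. We make no attempt to bound these
powers. Instead we consider the $m$th power residue symbol of $g(\f^i(\g))$
modulo $\f^n(\g)-\g$, where $g$ has its zero and pole at strictly preperiodic
points. If there is no primitive divisor, then this function of
$i\in\ZZ/n\ZZ$ is a product of functions of smaller period, whatever the
exponents of the old primes may be. Reciprocity turns this into an identity
among local Hilbert symbols. We show that, for most $\g$, one of three such
identities fails for every large $n$.

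\begin{remark}
The values of $g$ at periodic points are dynamical $S$-units, in the spirit of
Morton and Silverman \cite{MS}. An earlier use of residue symbols in dynamics
is due to Stoll \cite{St}, who used quadratic residues to show that primitive
parts in the critical orbit of $z^2+c$ are often not squares.
\end{remark}

Section~\ref{sec:main} contains the main theorem and its proof, which is broken
into lemmas. Section~\ref{sec:questions} describes what the method leaves open.

\section{A Zsigmondy theorem for wandering points}
\label{sec:main}

It is convenient to work with a version of primitive divisors that treats
$\infty$ like any other point.

\begin{definition}
Let $L/K$ be a finite extension. A point $\g\in\PP^1(L)$ \emph{realizes} the
integer $n\ge1$ if there is a prime $\gp$ of $L$, of good reduction for $\f$,
such that $\g\bmod\gp$ is periodic with exact period $n$. We write $\Pi(\f)$
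for the set of exact periods of the periodic points of $\f$ in $\PP^1(\Qbar)$.
\end{definition}

By a theorem of Baker \cite{Ba}, the set $\Pi(\f)$ contains every $n\ge4$, and
it contains every $n\ge1$ if $\f$ is a polynomial not conjugate to $z^2-z$.

\begin{theorem}
\label{thm:main}
Let $K$ be a number field, let $\f(z)\in K(z)$ have degree $d\ge2$ and satisfy
\eqref{eqn:hyp}, and let $\epsilon>0$. There is a finite extension $L/K$ such
that the wandering points $\g\in\PP^1(L)$ that realize every $n\in\Pi(\f)$ have
lower density at least $1-\epsilon$.
\end{theorem}

We first recall two standard tools. Let $m$ be a power of an odd prime $\ell$,
and let $L$ be a number field containing the group $\mu_m$ of $m$th roots of
unity. The Hilbert symbols
$(\,\cdot\,,\cdot\,)_w:L_w^*\times L_w^*\to\mu_m$ at the finite places $w$ of
$L$ have the following properties \cite[V.3, VI.8]{Ne}.
\begin{enumerate}
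\item[(H1)]
They are bimultiplicative and skew-symmetric, and $(a,-a)_w=1$.
\item[(H2)]
If $w\nmid\ell$, there is a character $\chi_w$ of the multiplicative group of
the residue field such that $(u,a)_w=\chi_w(u)^{\ord_wa}$ for all units $u$.
\item[(H3)]
If $(a,u)_w=1$ for all units $u$, then $L_w(a^{1/m})/L_w$ is unramified.
\item[(H4)]
$\prod_w(a,b)_w=1$ for all $a,b\in L^*$. (The archimedean places are complex
and contribute nothing.)
\end{enumerate}

The second tool is the equidistribution of rational points on $\PP^1$ over a
number field $L$; see \cite{Pe1} or \cite[\S3]{Pe2}.
\begin{enumerate}
\item[(E)]
Let $\Sigma$ be a finite set of finite places of $L$, and give each
$\PP^1(L_w)$ its $\operatorname{PGL}_2(\Ocal_w)$-invariant probability
measure. If $\Omega\subset\prod_{w\in\Sigma}\PP^1(L_w)$ is open, then the lower
density of $\PP^1(L)\cap\Omega$ is at least the measure of $\Omega$.
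\end{enumerate}

The proof of Theorem~\ref{thm:main} begins with the choice of some preperiodic
points and of the prime $\ell$.

\begin{lemma}
\label{lemma:data}
After replacing $K$ by a finite extension, we can find a prime $\ell>d$, a
place $v_0\mid\ell$ of $K$, integers $s,t\ge1$, and points
$\z,\eta,\beta_j,b_j,b_j'\in\PP^1(K)$, for $j=1,2,3$, with the following
properties.
\begin{enumerate}
\item[\textup{(a)}]
$\f(\z)=\z$, $\f^s(\beta_j)=\z$, $\f^t(b_j)=\f^t(b_j')=\beta_j$, and
$b_j\ne b_j'$.
\item[\textup{(b)}]
At every place above $\ell$, the map $\f$ has good reduction and the points
$\z,\beta_1,\beta_2,\beta_3$ have distinct reductions.
\item[\textup{(c)}]
The point $\eta$ is periodic, its multiplier has $v_0$-adic absolute value less
than $1$, and modulo $v_0$ it differs from $\z,\beta_1,\beta_2,\beta_3$.
\item[\textup{(d)}]
Let $g_j\in K(z)$ have divisor $(b_j)-(b_j')$ and satisfy $g_j(\z)=1$. Then no
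value of $g_j$ on the orbit of $\eta$ is a root of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
We embed $\Qbar$ in $\CC$, and we enlarge $K$ whenever a new point is chosen.
There is a fixed point $\z$ that is repelling or has multiplier $1$
\cite[Corollary~12.7]{Mi}. It lies in the Julia set, so its backward orbit is
infinite. Choose distinct points $\beta_1,\beta_2,\beta_3\ne\z$ in this
backward orbit, and choose $s$ accordingly.

Let $c$ be a critical point as in \eqref{eqn:hyp}. Then $c$ is periodic modulo
infinitely many primes. This is clear if $c$ is periodic. If $c$ is wandering,
move it to $\infty$. Then $\f^2$ is not a polynomial, and Silverman's theorem
\cite{Si} says that for each finite set of places $S$, an orbit contains only
finitely many $S$-integers. Applying this to the orbit of $\infty$ gives the
claim.

We can therefore choose $\ell>d$ satisfying (b), and $v_0\mid\ell$, such that
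the multiplier of $\z$ is a unit at $v_0$ and $c$ is periodic modulo $v_0$, say
with period $k$. On the residue disc of $c$, in an integral coordinate centered
at $c$, the map $\f^k$ is a power series with integral coefficients whose
constant term is a nonunit and whose linear term vanishes. By Hensel's lemma it
has a fixed point $\eta$ in this disc. Its derivative is a nonunit throughout
the disc, so $\eta$ is attracting and the disc does not contain $\z$. By (b),
no $\beta_j$ is periodic modulo $v_0$. This proves (c).

For (d), use a complex coordinate in which $\z=\infty$, so that
$g_j=(z-b_j)/(z-b_j')$. Let $U'$ be a bounded neighborhood of $\beta_1$. Choose
a neighborhood $U$ of $\infty$ such that $|\eta'-b|>|\eta'-b'|$ for all
$b\in U$, $b'\in U'$, and $\eta'$ in the orbit of $\eta$. Both $U$ and $U'$
meet the Julia set, so for large $t$ both $\f^t(U)$ and $\f^t(U')$ contain it
\cite[Corollary~14.2]{Mi}. Hence we may take $b_j\in U$ and $b_j'\in U'$, and
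then $|g_j(\eta')|>1$.
\end{proof}

For vectors $X,X'$ with two coordinates, write $[X,X']=\det(X,X')$. Choose a
lift $Z$ of $\z$ and a homogeneous lift $\Phi$ of $\f$ with $\Phi(Z)=Z$.
Enlarging $K$ once more in order to extract roots, we choose lifts
$Y_j,B_j,B_j'\in K^2$ of $\beta_j,b_j,b_j'$ with
\[
  \Phi^s(Y_j)=Z\qquad\text{and}\qquad\Phi^t(B_j)=\Phi^t(B_j')=Y_j.
\]
Let $h_j\in K(z)$ be the function whose value at a point with lift $X$ is
$[Y_j,X]/[Z,X]$. Its divisor is $(\beta_j)-(\z)$.

Fix a nonempty finite set $S_0$ of finite places of $K$, none above $\ell$,
such that the following holds at every finite place that is neither in $S_0$
nor above $\ell$. The map $\Phi$ has integral coefficients and unit resultant,
the vectors $Z,B_j,B_j'$ are primitive, and $[B_j,B_j']$, $[Z,B_j]$ and
$[Z,B_j']$ are units. Note that $b_j$ and $b_j'$ are not periodic modulo any
finite place outside $S_0$. For the places above $\ell$ this follows from
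Lemma~\ref{lemma:data}(b).

All of these data are now fixed, and the constants $C_1,C_2,C_3$ depend only on
them. For $r\ge1$ we put
\[
  m=\ell^r,\qquad K_m=K(\mu_m),\qquad Q=\ell^{[K:\QQ]}.
\]
The letter $E$ denotes a completion of $K_m$ at a place above $\ell$, with ring
of integers $\Ocal$ and uniformizer $\pi$. Since $\QQ_\ell(\mu_m)/\QQ_\ell$ is
totally ramified, the residue field of $E$ has at most $Q$ elements, and
$e=\ord_\pi\ell$ is at most $[K:\QQ]m$.

We next bound the periods of orbits in $\PP^1(E)$ at the precision seen by the
Hilbert symbol. The difference operator in the proof is borrowed from
Poonen~\cite{Po}.

\begin{lemma}
\label{lemma:period}
There are integers $T=C_1m^2$ and $i_0=i_0(m)$, with $d^T\equiv1\pmod m$, such
that the following holds for every $E$, every $x\in\PP^1(E)$, and every
$i\ge i_0$. The reduction of $\f^i(x)$ is periodic, and if $F\in E(z)^*$ has no
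zero or pole with periodic reduction, then
\[
  F\bigl(\f^{i+T}(x)\bigr)\big/F\bigl(\f^i(x)\bigr)\in(E^*)^m.
\]
\end{lemma}

\begin{proof}
Put $D=((Q+1)!)^2$ and $T=D\ell^{2r+[K:\QQ]+1}$. Then $(\ell-1)m$ divides $T$,
so $d^T\equiv1\pmod m$. For $i>Q$, the reduction of $\f^i(x)$ is a fixed point
of the reduction of $\f^D$, with multiplier $0$ or $1$. Let $y$ be an integral
coordinate in which its residue disc is $|y|<1$, and put $y=\pi z$. In the
coordinate $z$, the map $\f^D$ is given by a series $\psi$ in the ring
$\Ocal\langle z\rangle$ of power series whose coefficients tend to $0$, and
$\psi\equiv a$ or $\psi\equiv z+a\pmod\pi$ for some $a\in\Ocal$.

We claim that $\f^{i+T}(x)$ and $\f^i(x)$ are congruent modulo $\ell m$ once
$i$ is large in terms of $m$. If $\psi\equiv a$, this is clear, since $\psi$
contracts $\Ocal$ by the factor $|\pi|$.

If $\psi\equiv z+a$, then the iterate $\psi^\ell$ is congruent to $z$ modulo
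$\pi$. Suppose that $f\in\Ocal\langle z\rangle$ satisfies
$f\equiv z\pmod{\pi^k}$ with $k\ge1$. The linear operator
$\Delta P=P\circ f-P$ maps $\Ocal\langle z\rangle$ into
$\pi^k\Ocal\langle z\rangle$, so
\[
  f^\ell(z)-z=\bigl((1+\Delta)^\ell-1\bigr)z\equiv0
  \pmod{\pi^{\min\{\ell k,\,k+e\}}}.
\]
Start with $f=\psi^\ell$ and $k=1$. After $r+[K:\QQ]$ such steps the exponent
is at least $e$, and after $r$ more it is at least $(r+1)e$. This proves the
claim.

Finally, $F$ is a constant times a product of factors $(1-y/y_0)^{\pm1}$ with
$|y_0|\ge1$. So the quotient in the lemma is congruent to $1$ modulo $\ell m$.
Since $\ell$ is odd, it is an $m$th power.
\end{proof}

The next lemma is the means by which we detect a prime of exact period $n$.

\begin{lemma}
\label{lemma:window}
Let $W\ge1$, and let $n$ be sufficiently large in terms of $W$. Suppose that
$F:\ZZ/n\ZZ\to\mu_m$ is a finite product of functions, each of which has a
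proper divisor of $n$ as a period. If $F=1$ outside a set of $W$ consecutive
residues, then $F=1$ everywhere.
\end{lemma}

\begin{proof}
For each prime $p\mid n$, choose $a_p\in\ZZ/n\ZZ$ of order $p$, uniformly and
independently. For a set $I$ of prime factors of $n$, put
$a_I=\sum_{p\in I}a_p$. Then $a_I$ is uniformly distributed among the elements
of order $\prod_{p\in I}p$. A nonzero residue $a$ with $|a|\le W$ has order
$k\ge n/W$. The order determines $I$, so the probability that $a$ is one of the
$a_I$ is at most $1/\#(\ZZ/k\ZZ)^*$. For large $n$ this is less than $1/(2W)$.
Hence we can choose the $a_p$ so that no $a_I$ with $I\ne\emptyset$ is
congruent to an integer in $[-W,W]$.

Each factor of $F$ is invariant under translation by some $a_p$, so
\[
  \prod_I F(i+a_I)^{(-1)^{\#I}}=1\qquad\text{for all $i$.}
\]
If $i$ is one of the $W$ exceptional residues, then every term with
$I\ne\emptyset$ equals $1$, and therefore $F(i)=1$.
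\end{proof}

We now describe the fields and points to which reciprocity will be applied. The
conditions above $S_0$ neutralize the places of bad reduction.

\begin{definition}
A finite extension $L/K_m$ is \emph{adapted} if every place of $K_m$ above
$\ell$ splits completely in $L$, and every place of $L$ above $S_0$ has
ramification index over $K$ divisible by $m$. A wandering point $\g\in L$ is
\emph{generic} if, at every place of $L$ above $S_0$, it is integral and the
degree of its reduction over the residue field of $K$ has a prime factor larger
than $d$.
\end{definition}

\begin{lemma}
\label{lemma:reciprocity}
Let $L/K_m$ be adapted. There is an $n_0=n_0(L,m)$ with the following property.
If $\g\in L$ is generic, $n\ge n_0$, and $\g$ does not realize $n$, then
\begin{equation}
  \label{eqn:identity}
  \prod_{w\mid\ell}\Bigl(g_j\bigl(\f^{n-t}(\g)\bigr),\,h_j(\g)\Bigr)_w=1
  \qquad\text{for $j=1,2,3$.}
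\end{equation}
\end{lemma}

\begin{proof}
We fix $j$ and drop it from the notation. Put $x_i=\f^i(\g)$, let $X_0$ be a
lift of $\g$, and put $X_i=\Phi^i(X_0)$. Define
\[
  u_i=\frac{[X_i,B']}{[B,B']},\qquad
  u_i'=\frac{[X_i,B]}{[B',B]},\qquad
  G_i=-\frac{u_i'}{u_i}=\kappa\, g(x_i),
\]
where $\kappa=[Z,B]/[Z,B']$. For $0\le i\le n-t$ we also define
\[
  P_i=\Phi^{n-i}(B)=\Phi^{n-i}(B'),\qquad
  R_i=\frac{[X_n,X_0]}{[P_i,X_0]\,u_i^{d^{n-i}}},
\]
and we let $p_i=\f^{n-i}(b)$ be the point with lift $P_i$. Thus $P_{n-t}=Y$,
and $P_i=Z$ for $i\le n-t-s$. None of the brackets vanishes, since $\g$ is
wandering. By homogeneity, $G_i$ and $R_i$ do not depend on $X_0$, so we may use
a different lift at each place. Replacing $u_i$ by $u_i'$ in $R_i$ multiplies
$R_i$ by a power of $-G_i$, and by (H1) this does not change $(G_i,R_i)_w$.

Let $S$ be the set of places of $L$ above $S_0$ or $\ell$. We study
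$(G_i,R_i)_w$ at each of the three kinds of finite places, taking $n\ge s+t$.

\smallskip\noindent\emph{Places outside $S$.}
Take $X_0$ primitive at $w$, so that all $X_i$ and $P_i$ are primitive. For two
distinct points, let $\delta_w$ denote the valuation of the bracket of
primitive lifts. We claim that
\begin{equation}
  \label{eqn:good}
  (G_i,R_i)_w=\chi_w(G_i)^{\delta_w(x_n,\g)}\,\chi_w(\kappa)^{-\delta_w(p_i,\g)}.
\end{equation}
The first factor is to be read as $1$ if $\delta_w(x_n,\g)=0$. Otherwise $\g$
is periodic modulo $w$, so its reduced orbit avoids $b$ and $b'$, and $G_i$ is
a unit for every $i\ge0$.

If $x_i$ is congruent to neither $b$ nor $b'$, then $G_i$ and $u_i$ are units,
and $\ord_wR_i=\delta_w(x_n,\g)-\delta_w(p_i,\g)$. If moreover
$\delta_w(p_i,\g)>0$, then $x_i\equiv\f^n(b)=\z$, and so $G_i\equiv\kappa$.
Thus \eqref{eqn:good} follows from (H2).

If $x_i\equiv b$, then $u_i$ is a unit and $X_i\equiv u_iB$, so
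$X_n\equiv u_i^{d^{n-i}}P_i$. In this case $\g$ is not periodic modulo $w$.
Hence $\delta_w(x_n,\g)=\delta_w(p_i,\g)=0$ and $R_i\equiv1$. Then $R_i$ is an
$m$th power in $L_w$, and both sides of \eqref{eqn:good} equal $1$. If
$x_i\equiv b'$, the same argument applies with $u_i'$ in place of $u_i$.

\smallskip\noindent\emph{Places above $S_0$.}
Let $w$ lie above $v\in S_0$, and take $X_0=(\g,1)$. Let $\mathcal D$ be the
residue disc of $\g$ in an algebraic closure of $L_w$. If a nonzero polynomial
$f\in K[z]$ has no root in $\mathcal D$, then $f(\g)$ is a $w$-adic unit times
a coefficient of $f$ of largest absolute value. Since $L$ is adapted, it
follows that $m\mid\ord_wf(\g)$.

An iterated preimage of a point of $\PP^1(K)$ generates an extension of $K_v$
that is a tower of extensions of degree at most $d$. Its residue degree has no
prime factor larger than $d$. As $\g$ is generic, $\mathcal D$ contains no such
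preimage. Consequently
\begin{equation}
  \label{eqn:divisible}
  \text{$G_i$, $u_i$, $[P_i,X_0]$, $h(\g)$ and $\kappa$ have valuations
  divisible by $m$.}
\end{equation}
Write $G_i$ as a unit times an $m$th power, and let $f_w(i)$ be the value of
$\chi_w$ at this unit. This is defined for all $i\ge0$, and (H2) gives
\begin{equation}
  \label{eqn:bad}
  (G_i,R_i)_w=f_w(i)^{a_w},\qquad\text{where $a_w=\ord_w[X_n,X_0]$.}
\end{equation}

Suppose that $\mathcal D$ contains a point $\xi$ with $\f^k(\xi)=\xi$. The
function $g\circ\f^i$ has no zero or pole in $\mathcal D$, so
$g(x_i)/g(\f^i(\xi))$ reduces to $1$ for all $i\ge0$. Hence $G_{i+k}/G_i$
reduces to $1$, and $f_w$ has period $k$.

If $m\nmid a_w$, then the polynomial $[\Phi^n(z,1),(z,1)]$ has a root in
$\mathcal D$, so $f_w$ has period $n$. It also has period $k(\mathcal D)$, the
least period of a periodic point in $\mathcal D$, and hence it has period
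$\gcd(n,k(\mathcal D))$. For a given $L$ there are only finitely many
possibilities for $w$ and $\mathcal D$. So if $n_0$ is large enough, then in
all cases the function $i\mapsto f_w(i)^{a_w}$ has a proper divisor of $n$ as a
period.

\smallskip\noindent\emph{Places above $\ell$.}
Here $L_w$ is one of the fields $E$. Put $T'=smT$. We have
$u_{i+1}=u_i^dV(x_i)$, where $V\in K(z)$ has divisor $\f^*(b')-d(b')$.
Lemma~\ref{lemma:period} applies to both $g$ and $V$. Thus for $i\ge i_0$, the
quotient $G_{i+T'}/G_i$ is an $m$th power in $L_w$. So is
\[
  u_{i+T'}\big/u_i^{d^{T'}}=\prod_{k=0}^{T'-1}V(x_{i+k})^{d^{T'-1-k}},
\]
because modulo $m$th powers the factors repeat with period $T$, and there are
$sm$ full periods. Therefore
\begin{equation}
  \label{eqn:wild}
  \frac{(G_{i+T'},R_{i+T'})_w}{(G_i,R_i)_w}
  =\left(G_{i+T'},\frac{[P_i,X_0]}{[P_{i+T'},X_0]}\right)_w
\end{equation}
for $i_0\le i\le n-t-T'$.

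\smallskip
We now combine the three calculations. For $i\ge0$, let
\[
  J(i)=\prod_{w\notin S}\chi_w(G_i)^{\delta_w(x_n,\g)}
       \prod_{w\mid S_0}f_w(i)^{a_w}.
\]
If $w\notin S$ and $\delta_w(x_n,\g)>0$, then the exact period of $\g$ modulo
$w$ divides $n$, and by assumption it is not $n$. So $J$ is a function on
$\ZZ/n\ZZ$, and each of its factors has a proper divisor of $n$ as a period.
The same is then true of $F(i)=J(i+T')/J(i)$.

By (H4), \eqref{eqn:good} and \eqref{eqn:bad}, for $0\le i\le n-t$ we have
\begin{equation}
  \label{eqn:J}
  J(i)=\prod_{w\notin S}\chi_w(\kappa)^{\delta_w(p_i,\g)}
       \prod_{w\mid\ell}(G_i,R_i)_w^{-1}.
\end{equation}
If $i_0\le i\le n-t-s-T'$, then $P_i=P_{i+T'}=Z$, so \eqref{eqn:wild} and
\eqref{eqn:J} give $F(i)=1$. The remaining residues modulo $n$ are consecutive,
and there are at most $i_0+t+s+T'$ of them. By Lemma~\ref{lemma:window}, if
$n_0$ is large enough, then $F$ is identically $1$.

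Now take $i=n-t-T'$. Then $P_i=Z$ and $P_{i+T'}=Y$, so \eqref{eqn:wild} and
\eqref{eqn:J} give
\[
  1=F(i)=\prod_{w\notin S}\bigl(\kappa,h(\g)\bigr)_w
         \prod_{w\mid\ell}\bigl(G_{n-t},h(\g)\bigr)_w.
\]
The symbols $(\kappa,h(\g))_w$ with $w\mid S_0$ are trivial by
\eqref{eqn:divisible} and (H2). So (H4) shows that the first product equals
$\prod_{w\mid\ell}(\kappa,h(\g))_w^{-1}$. Since $G_{n-t}/\kappa=g(x_{n-t})$,
this is \eqref{eqn:identity}.
\end{proof}

It remains to show that \eqref{eqn:identity} rarely holds. For $n\ge i_0+t$ and
$x\in\PP^1(E)\smallsetminus\{\z,\beta_1,\beta_2,\beta_3\}$, define
\[
  \Lambda_{E,n}(x)=\Bigl(\bigl(g_j(\f^{n-t}(x)),h_j(x)\bigr)_E\Bigr)_{j=1,2,3}
  \in\mu_m^3.
\]
This is a locally constant function of $x$, and by Lemma~\ref{lemma:period} it
depends only on $n$ modulo $T=C_1m^2$. The next lemma shows that its values
spread over a group of size comparable to $m^3$. We use three identities
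precisely so that this size is much larger than $T$.

\begin{lemma}
\label{lemma:span}
Suppose that $E$ lies above $v_0$ and that $n\ge i_0+t$. The subgroup
$\Gamma_n\subset\mu_m^3$ generated by the quotients
$\Lambda_{E,n}(x')/\Lambda_{E,n}(x)$ has order at least $m^3/C_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:data}(b,c), there is an integral coordinate $y$ on $\PP^1$
in which $\eta=0$, $\z=\infty$, and the $\beta_j$ are units $y_j$ with distinct
reductions. Then $h_j$ is a constant multiple of $y-y_j$. The first return map
of $\eta$ contracts the disc $\pi\Ocal$ by the factor $|\pi|$. After adding a
large multiple of $T$ to $n$, we therefore have
\[
  \Lambda_{E,n}(x)=\bigl((c_j,h_j(x))_E\bigr)_{j=1,2,3}
  \qquad\text{for all $x\in\pi\Ocal$,}
\]
where $c_j=g_j(\f^{n-t}(\eta))$. The $c_j$ are units of $K_{v_0}$, since $b_j$
and $b_j'$ are not periodic modulo $v_0$. They lie in a finite set that does
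not depend on $m$ or $n$, and by Lemma~\ref{lemma:data}(d) they are not roots
of unity.

Let $\upsilon_1,\upsilon_2,\upsilon_3\in1+\pi^5\Ocal$, and let
$f(y)=y(y-\pi)(y+\pi)$. Lagrange interpolation gives a monic cubic
$f^*\equiv f\pmod{\pi^5}$ with $f^*(y_j)=\upsilon_jf(y_j)$ for each $j$. At
each root $z_k$ of $f$, the value of $f^*$ has valuation at least $5$ and its
derivative has valuation $2$. By Hensel's lemma, $f^*$ has roots
$z_k^*\in\Ocal$ with $z_k^*\equiv z_k\pmod{\pi^3}$. Then
$\prod_kh_j(z_k^*)/h_j(z_k)=\upsilon_j$, and so
\[
  \prod_{k=1}^3\frac{\Lambda_{E,n}(z_k^*)}{\Lambda_{E,n}(z_k)}
  =\bigl((c_j,\upsilon_j)_E\bigr)_{j=1,2,3}.
\]
Thus $\Gamma_n$ contains the direct product of the three groups
$(c_j,1+\pi^5\Ocal)_E$. The index of $1+\pi^5\Ocal$ in $\Ocal^*$ is at most
$Q^5$. So it suffices to show, for $c=c_j$, that the order $N$ of the character
$(c,\cdot\,)_E$ on $\Ocal^*$ satisfies $N\ge m/C_3$.

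Let $K'$ be the maximal unramified extension of $K_{v_0}$. By (H3), we have
$c^N=\lambda^m$ for some $\lambda\in K'(\mu_m)$. The field $K'$ has finite
ramification index over $\QQ_\ell$, so we can fix, independently of $m$, an
element $\sigma\ne1$ of $\Gal(K'(\mu_{\ell^\infty})/K')$. It acts on
$\mu_{\ell^\infty}$ by an exponent $a_\sigma\in\ZZ_\ell^*$ with
$a_\sigma\ne1$. Choose an integer $a\equiv a_\sigma\pmod m$ with
$|a-1|_\ell=|a_\sigma-1|_\ell$.

For $\tau\in\Gal(K'(\mu_m)/K')$, put
$\omega_\tau=\tau(\lambda)/\lambda\in\mu_m$. The relation
$\sigma\tau(\lambda)=\tau\sigma(\lambda)$ says that
$\tau(\omega_\sigma)=\omega_\sigma\omega_\tau^{a-1}$. Hence
$\nu=\lambda^{a-1}/\omega_\sigma$ is fixed by every $\tau$. It is a unit of
$K'$, and $\nu^m=c^{N(a-1)}$. Taking $\ell$-adic logarithms gives
\[
  N(a-1)\log c=m\log\nu.
\]
Here $\log c\ne0$, because $c$ is a unit and not a root of unity. The logarithm
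is bounded on the units of $K'$, since each of them is a root of unity times an
element congruent to $1$ modulo a uniformizer of $K_{v_0}$. Therefore
$|N|_\ell\le C_3|m|_\ell$. As $N$ is a power of $\ell$, this gives
$N\ge m/C_3$.
\end{proof}

Our last lemma disposes of any single value of $n$.

\begin{lemma}
\label{lemma:small}
Let $L/K$ be finite, and let $\xi\in\PP^1(\Qbar)$ have exact period $n$. Then
all $\g\in\PP^1(L)$ outside a set of density $0$ realize $n$. If
$\xi\ne\infty$, they do so at a prime modulo which $\g\not\equiv\infty$.
\end{lemma}

\begin{proof}
Consider the primes $\gp$ of $L$ that split completely in the Galois closure of
$L(\xi)/L$. After finitely many are removed, each has good reduction, and a
reduction of $\xi$ gives a point of exact period $n$ that is rational over the
residue field and is finite if $\xi$ is. By (E), applied to larger and larger
finite sets of these primes, the points $\g$ that avoid all of these residue
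classes have upper density at most $\prod_\gp\bigl(1-1/(\mathrm N\gp+1)\bigr)$.
This product is $0$, since $\sum_\gp1/\mathrm N\gp$ diverges by Chebotarev's
theorem.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Fix $m=\ell^r$ with $C_1C_2/m<\epsilon/2$. Let $\rho>d$ be a large prime, and
put $M=m\rho$. There is an extension $L/K_m$ of degree $M$ in which each place
above $\ell$ splits completely, while each place above $S_0$ has a single
extension, with ramification index $m$ and residue degree $\rho$. Indeed, by
weak approximation and Krasner's lemma, some monic polynomial of degree $M$
over $K_m$ defines the prescribed algebras over these completions, and it is
irreducible because $S_0\ne\emptyset$. The extension $L/K_m$ is adapted.

Choose $\g_w\in\PP^1(L_w)$ independently at random for the places $w$ above
$\ell$ or $S_0$, using the measures in (E).

Let $w\mid S_0$, and let $q$ be the size of the residue field of $K_m$ below
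$w$. Every element of $\mathbb F_{q^\rho}\smallsetminus\mathbb F_q$ has degree
divisible by $\rho$ over the residue field of $K$. So the genericity condition
at $w$ fails with probability at most $(q+1)/(q^\rho+1)$. The number of these
places does not depend on $\rho$, so the sum of these probabilities tends to
$0$ as $\rho\to\infty$.

Next put $\Lambda_n=\prod_{w\mid\ell}\Lambda_{L_w,n}(\g_w)$ for $n\ge i_0+t$.
Fix a completion $E$ of $K_m$ above $v_0$. The $M$ places of $L$ above it
contribute $M$ independent copies of the random variable $\Lambda_{E,n}$. Each
value of $\Lambda_{E,n}$ is taken on an open set, and hence with positive
probability. So if a character $\chi$ of $\mu_m^3$ is nontrivial on $\Gamma_n$,
then the mean of $\chi(\Lambda_{E,n})$ has absolute value at most some
$\theta<1$. There are finitely many pairs $(\chi,\,n\bmod T)$, so we may take
$\theta$ to depend only on $m$. Exactly $m^3/\#\Gamma_n$ characters are trivial
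on $\Gamma_n$, so Lemma~\ref{lemma:span} gives
\[
  \Prob(\Lambda_n=1)=\frac1{m^3}\sum_\chi\mathbb E\,\chi(\Lambda_n)
  \le\frac1{\#\Gamma_n}+\theta^M\le\frac{C_2}{m^3}+\theta^M.
\]
Summing over the $T=C_1m^2$ residue classes of $n$, we find that
\[
  \Prob(\Lambda_n=1\text{ for some }n\ge i_0+t)
  \le\frac{C_1C_2}{m}+T\theta^M.
\]

Let $\Omega$ be the set of tuples $(\g_w)$ that satisfy the genericity
conditions and for which $\Lambda_n$ is defined and different from $1$ for all
$n\ge i_0+t$. It is open, since only $T$ values of $n$ need to be tested. For
large $\rho$, its measure is at least $1-\epsilon$. By Northcott's theorem,
$\PP^1(L)$ contains only finitely many preperiodic points. So (E) shows that
the wandering points in $\PP^1(L)\cap\Omega$ have lower density at least
$1-\epsilon$.

By Lemma~\ref{lemma:reciprocity}, each of these points realizes every
$n\ge\max\{n_0,i_0+t\}$. This bound does not depend on the point. We apply
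Lemma~\ref{lemma:small} to the finitely many smaller $n\in\Pi(\f)$, which
removes a set of density $0$ and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:intro}$]
Enumerate $\Qbar$ as $\{\vartheta_1,\vartheta_2,\dots\}$ and put $L_0=K$. Let
$L_k$ be the field given by Theorem~\ref{thm:main} for the ground field
$L_{k-1}(\vartheta_k)$ and $\epsilon=1/k$. Let $\Gcal_k$ be the set of
wandering $\g\in L_k$ that realize every $n\in\Pi(\f)$.

(a) Let $\g\in\Gcal_k$, suppose that $\f^i(\alpha)=\f^j(\g)$ with $i,j\ge1$,
and work over $L_k(\alpha)$. For each $N\ge4$ there is a prime $\gp_N$ of good
reduction modulo which $\g$ has exact period $N$. These primes are distinct. So
for large $N$, the prime $\gp_N$ divides neither the denominator of $\g$ nor
any nonzero $\gA_n$ with $n<i$. For $n\ge i$ we have
$\f^n(\alpha)=\f^{n-i+j}(\g)$, so such a prime divides $\gA_n$ exactly when
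$N\mid n-i+j$. Hence $\gp_{n-i+j}$ is a primitive divisor of $\gA_n$ for all
large $n$.

(b) Here $\Pi(\f)$ contains every $n\ge1$, and $\infty$ is a fixed point. If
$\g$ has exact period $n\ge2$ modulo a good prime $\gp$, then
$\g\not\equiv\infty$, so $\gp$ is a primitive divisor of $\gA_n$. For $n=1$, we
apply Lemma~\ref{lemma:small} to a finite fixed point of $\f$ and remove a set
of density $0$ from $\Gcal_k$.
\end{proof}

\section{Remarks and questions}
\label{sec:questions}

The statement that one would most like to have is that $\Zcal(\f,\alpha,\g)$ is
finite for all wandering $\alpha$ and $\g$. We have not proved this, and we
indicate where the argument stops.

\begin{remark}
The identities \eqref{eqn:identity} cannot give $\epsilon=0$ in a fixed field.
Suppose that $\g$ is very close to $\z$ at every place above $\ell$. Good
reduction keeps its whole orbit close to $\z$, so each $g_j(\f^{n-t}(\g))$ is a
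local $m$th power and \eqref{eqn:identity} holds. These points have positive
density. The need for a large group $\mu_m$ and for many places above $\ell$
also prevents us from taking $L=K$.
\end{remark}

\begin{remark}
The orbit of $\alpha$ must meet that of $\g$ for our method to apply. When
$\alpha=\g$, the period of $\g$ modulo an old prime of $\gA_n$ is a proper
divisor of $n$, and Lemma~\ref{lemma:window} depends on this. For an unrelated
starting point, the period may be any integer smaller than $n$.
\end{remark}

\begin{remark}
Hypothesis \eqref{eqn:hyp} serves only to produce the attracting cycle in
Lemma~\ref{lemma:data}(c). That cycle is used only in Lemma~\ref{lemma:span},
where it makes the first argument of each Hilbert symbol constant on a residue
disc. This suggests the following problem.
\end{remark}

\begin{question}
Is there an analog of Lemma~$\ref{lemma:span}$ for an indifferent cycle? Such a
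result would extend Theorem~$\ref{thm:main}$ to the maps all of whose critical
points are strictly preperiodic.
\end{question}

\end{document}
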